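\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\Si}{\operatorname{Si}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

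\title[Absorption by Brownian and L\'evy convex hulls]{Absorption probabilities for Brownian bridges with arbitrary endpoints and for isotropic L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kabluchko recently computed the probability that a given point of $\R^d$ lies in the convex hull of a driftless Brownian motion, or of a Brownian bridge that returns to its starting point. We compute this probability for a Brownian bridge with arbitrary endpoints, in every dimension $d\ge2$. This covers both of his models and Brownian motion with any drift. We also give an exact formula for the hull of an isotropic L\'evy process with a logarithmic moment, stopped at an exponential time, and for Minkowski sums of such hulls. Sharp large-time asymptotics follow for bridges and for stable processes. In particular, the hulls of two independent Brownian motions started at distance one are disjoint at time $T$ with probability
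\[
(1+o(1))\,\frac{(\log T)^{d-1}}{\pi\,d!\,T},
\]
where the constant was previously known only up to a factor of four. The proofs rest on an identity that expresses the Laplace transform of the absorption probability as an exponential integral over a deterministic zonoid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
For a L\'evy process $X$ in $\R^d$ with $X_0=0$, let $\K_T$ be the closed convex hull of $\{X_t:0\le t\le T\}$. We are interested in the \emph{absorption probability} $\Pp(x\in\K_T)$ of a deterministic point $x$, and in its analogue for bridges.

For standard Brownian motion and for the Brownian bridge from $0$ to $0$, Kabluchko found this probability in the plane~\cite{Kplanar} and then in all dimensions~\cite[Theorem~1.1]{K}. The latter result is obtained by inverting a radial average in the Gaussian-point formulas of~\cite{KOU}. This requires a Gaussian process and an answer that depends on $\|x\|$ alone. A drift, distinct endpoints and jumps are therefore not covered. For the probability that two independent Brownian hulls are disjoint, the method gives two-sided bounds in fixed dimension~\cite[Theorem~1.14]{K}.

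We treat all of these cases by a different method. Its combinatorial input is a recent identity of Bolotin and Zaporozhets~\cite{BZ1,BZ2}, who applied it to expected mixed volumes and to absorption of the origin by random walks.

Unless stated otherwise, $d\ge2$. We write $\mathbb B_d$ for the unit ball, $\kappa_d$ for its volume, ${\rm d}n$ for surface measure on $\mathbb S^{d-1}$, and $t_\pm:=\max(\pm t,0)$. The scalar product is extended \emph{bilinearly} to $\mathbb C^d$, and square roots are principal. Exponential times are independent of each other and of all processes.

\subsection{Exact formula for Brownian bridges with arbitrary endpoints}
Let $(\beta_t)_{0\le t\le T}$ be a standard Brownian bridge from $a$ to $b$ in $\R^d$. After a translation the test point is the origin, so we put
\[
p_{d,T}(a,b):=\Pp\bigl(0\in\conv\{\beta_t:0\le t\le T\}\bigr).
\]
This equals $1$ if $b=0$.

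The formula is built from the following elementary quantities. Given a unit vector $n$, write $y':=y-\ip yn n$. Let $\eta\in\mathbb B_d$, and let $\xi$ be either a real vector with $\|\xi\|<1$ or a purely imaginary vector. Set
\begin{equation}\label{eq:data}
\begin{gathered}
c:=\sqrt{1-\ip{\eta'}{\eta'}},\qquad s:=\sqrt{1-\ip{\xi'}{\xi'}},\qquad N:=1-\ip{\xi'}{\eta'}+cs,\\
q^2:=\ip{\xi'-\eta'}{\xi'-\eta'},\qquad D:=\ip{\xi'}{\xi'}\ip{\eta'}{\eta'}-\ip{\xi'}{\eta'}^2,\\
\Theta:=\int_0^1\frac{2(c+s)\dd u}{(c+s)^2+u^2q^2}=\frac2q\arctan\frac q{c+s},\qquad
\Lambda:=\int_0^1\frac{2u^2\dd u}{(c+s)^2+u^2q^2}=\frac{2-(c+s)\Theta}{q^2}.
\end{gathered}
\end{equation}
The dimension enters through
\[
B_2:=c+s,\qquad B_d:=\Theta^{d-3}\bigl((c+s)\Theta+D\Lambda\bigr),\quad d\ge3.
\]

\begin{theorem}[Absorption by a general Brownian bridge]\label{thm:bridge}
Let $T>0$, $a\in\R^d$, $b\in\R^d\setminus\{0\}$ and $e:=b/\|b\|$. Then
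\begin{equation}\label{eq:bridge}
p_{d,T}(a,b)=\frac{\ee^{-\ip ab/T}}{(2\pi)^d}\int_{\R^d}\ee^{\ii\|b\|\ip a\zeta/T}F_d(\ii\zeta)\dd\zeta,
\end{equation}
where, with $\eta=e$ in \eqref{eq:data},
\begin{equation}\label{eq:F}
F_d(\xi):=\frac2{1-\ip\xi e}\int_{\{n\in\mathbb S^{d-1}:\,\ip ne<0\}}\frac{c\,B_d}{s\,N\,(s-\ip\xi n)}\dd n.
\end{equation}
The integral over $(\zeta,n)$ converges absolutely.
\end{theorem}

We prove this in Section~\ref{sec:bridge}. The bridge model of \cite[Theorem~1.1]{K} is the case $a=b$. If $X$ is a Brownian motion with any constant drift, then conditioning on the endpoint gives
\[
\Pp(x\in\K_T)=\Ee\,p_{d,T}(-x,X_T-x),
\]
and zero drift is the other model of that theorem.

The integrand of $F_d(\ii\zeta)$ depends on $n$ only through $\ip ne$ and $\ip n\zeta$, and $F_d(\ii\zeta)$ depends only on $\|\zeta\|$ and $\ip\zeta e$. Whatever the dimension, \eqref{eq:bridge} thus reduces to an at most fourfold integral of elementary functions and a Bessel function. In the two special cases of~\cite{K}, the single integrals given there are simpler.

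\subsection{Exact formula for isotropic L\'evy processes}
Let $X^{(1)},\dots,X^{(m)}$ be independent L\'evy processes in $\R^d$ such that
\[
\Ee\,\ee^{\ii\ip\zeta{X^{(j)}_t}}=\ee^{-t\chi_j(\|\zeta\|)},\qquad \Ee\log(1+\|X^{(j)}_1\|)<\infty.
\]
Denote their hulls by $\K^{(j)}_T$. Let $\tau_j$ be exponential with rate $\lambda_j>0$, and consider the Minkowski sum
\[
\mathcal S:=\K^{(1)}_{\tau_1}+\dots+\K^{(m)}_{\tau_m}.
\]
For $m=1$, $\Pp(x\in\mathcal S)$ is an absorption probability. For $m=2$ it is, by symmetry, the probability that $\K^{(1)}_{\tau_1}$ meets $x+\K^{(2)}_{\tau_2}$. Fix $\rho\ge0$ and define, for $k,q>0$,
\begin{gather}
\ell(k):=\sum_{j=1}^m\log\Bigl(1+\frac{\chi_j(k)}{\lambda_j}\Bigr),\qquad
U(q):=\rho q+\frac1\pi\int_0^{\pi/2}\ell\Bigl(\frac q{\sin\theta}\Bigr)\dd\theta,\qquad g(q):=qU'(q),\label{eq:U}\\
\phi_d(k):=\frac{\ee^{-\ell(k)/2}}{(d-1)!}\int_0^{\pi/2}U(k\cos\beta)^{d-1}g(k\cos\beta)\cos\Bigl(\int_0^\beta g(k\cos\theta)\dd\theta\Bigr)\dd\beta.\label{eq:phi}
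\end{gather}
The proof will show that $U$ is finite and continuously differentiable on $(0,\infty)$. Let
\[
\Omega_d(t):=\Gamma(d/2)(2/t)^{d/2-1}J_{d/2-1}(t),\qquad \Omega_d(0):=1,
\]
be the characteristic function of one coordinate of a uniform point on $\mathbb S^{d-1}$.

\begin{theorem}[Absorption by isotropic L\'evy hulls]\label{thm:iso}
Let $Z\sim N(0,I_d)$ be independent of $\mathcal S$. For all $x\in\R^d$, $\rho\ge0$ and $\sigma>0$,
\begin{equation}\label{eq:iso-smooth}
\Pp\bigl(\dist(x+\sigma Z,\mathcal S)\le\rho\bigr)=\frac2\pi\int_0^\infty\Omega_d(k\|x\|)\,\ee^{-\sigma^2k^2/2}\,\phi_d(k)\,\frac{{\rm d}k}k.
\end{equation}
For $\rho=0$ and $x\ne0$,
\begin{equation}\label{eq:iso}
\Pp(x\in\mathcal S)=\frac2\pi\int_0^\infty\Omega_d(k\|x\|)\,\phi_d(k)\,\frac{{\rm d}k}k.
\end{equation}
Both integrals converge absolutely.
\end{theorem}

After division by $\lambda_1\cdots\lambda_m$, these are the Laplace transforms in time of the corresponding fixed-time probabilities. For a single stable process, scaling removes the exponential time.

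\begin{corollary}[Stable hulls at a fixed time]\label{cor:mellin}
Let $0<\alpha\le2$, and take $m=1$, $\chi_1(k)=k^\alpha$, $\lambda_1=1$, $\rho=0$. For $0<\re z<d\min(1,\alpha)$,
\[
\int_0^\infty r^{z-1}\,\Pp(re_1\in\K^{(1)}_1)\dd r=\frac{2^z\,\Gamma(z/2)\,\Gamma(d/2)}{\pi\,\Gamma((d-z)/2)\,\Gamma(1+z/\alpha)}\int_0^\infty k^{-z-1}\phi_d(k)\dd k.
\]
\end{corollary}

Both statements are proved in Section~\ref{sec:iso}. There we also recover from \eqref{eq:iso-smooth} the Brownian-motion formula of~\cite{KOU} on which \cite{K} is based.

\subsection{Large-time asymptotics}
The next two theorems, proved in Section~\ref{sec:asymp}, extend the two halves of \cite[Theorem~1.2]{K}.

\begin{theorem}[Non-absorption by a long bridge]\label{thm:bridge-asymp}
Let $a,b\in\R^d\setminus\{0\}$ form an angle $\theta\in[0,\pi)$. As $T\to\infty$,
\[
1-p_{d,T}(a,b)\sim\frac{2\bigl(\sin\theta+(\pi-\theta)\cos\theta\bigr)}{\pi\,d!}\,\frac{\|a\|\,\|b\|}T\,(\log T)^{d-1}.
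\]
\end{theorem}

\begin{theorem}[Non-absorption and non-intersection for stable hulls]\label{thm:stable-asymp}
Let $m\in\{1,2\}$, $0<\alpha\le2$, $\chi_j(k)=k^\alpha$ and $\gamma:=m\alpha/2$. For fixed $x\ne0$, as $T\to\infty$,
\[
\Pp\Bigl(x\notin\sum_{j=1}^m\K^{(j)}_T\Bigr)\sim\frac{A_{d,\gamma}}{(d-1)!}\,\frac{\|x\|^\gamma}{(\pi T)^{m/2}}\Bigl(\frac m2\log T\Bigr)^{d-1},
\qquad
A_{d,\gamma}:=\frac{2^{-\gamma}\,\Gamma(d/2)}{\Gamma(1+\gamma/2)\,\Gamma((d+\gamma)/2)}.
\]
\end{theorem}

The results of \cite{K} are the cases $a=b$ and $(m,\alpha)=(1,2)$. In the second case $T$ must be replaced by $T/2$, because standard Brownian motion has exponent $k^2/2$.

\subsection{Intersections of two Brownian convex hulls}
Let $X^{(1)}$ and $X^{(2)}$ be standard Brownian motions. By \cite[Theorem~1.14]{K}, the probability that $\K^{(1)}_T$ and $e_1+\K^{(2)}_T$ are disjoint, multiplied by $T(\log T)^{1-d}$, has all its limit points in $[1/(2\pi d!),\,2/(\pi d!)]$. We show that the limit exists and identify it. We also obtain an exact formula at exponential times. Put $\psi_j(q):=\sqrt{2\lambda_j+q^2}$.

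\begin{corollary}[Intersection probabilities]\label{cor:two}
For $x\ne0$, the probability that $\K^{(1)}_{\tau_1}$ meets $x+\K^{(2)}_{\tau_2}$ is given by \eqref{eq:iso} with
\begin{equation}\label{eq:phi-two}
\phi_d(k)=\frac{2\sqrt{\lambda_1\lambda_2}}{\psi_1(k)^2\psi_2(k)^2}\int_0^k\sqrt{k^2-q^2}\;\frac{(\psi_1(q)+\psi_2(q))^2}{\psi_1(q)\psi_2(q)}\,\frac{U(q)^{d-2}}{(d-2)!}\dd q,
\end{equation}
where $U(q)=\arsinh(q/\sqrt{2\lambda_1})+\arsinh(q/\sqrt{2\lambda_2})$. Moreover, for every $d\ge1$,
\begin{equation}\label{eq:sharp}
\Pp\bigl(\K^{(1)}_T\cap(e_1+\K^{(2)}_T)=\varnothing\bigr)\sim\frac{(\log T)^{d-1}}{\pi\,d!\,T},\qquad T\to\infty.
\end{equation}
\end{corollary}

For example, if $d=2$ and $\lambda_1=\lambda_2=1/2$, then $\phi_2(k)=\pi k^2/(1+k^2)^2$. By \cite[Equation~(10.22.46)]{DLMF}, the intersection probability is then $\|x\|K_1(\|x\|)$, where $K_1$ is the modified Bessel function.

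\subsection{Connection with zonoids and organization of the paper}
Let $X$ be any L\'evy process in $\R^d$, and let $\tau$ be exponential with rate $\lambda$. On $\R^d\setminus\{0\}$ define the measure
\begin{equation}\label{eq:nu}
\nu({\rm d}y):=\int_0^\infty t^{-1}\ee^{-\lambda t}\,\Pp(X_t\in{\rm d}y)\dd t.
\end{equation}
For $k\in\R^d$, put
\begin{equation}\label{eq:h}
h_{\nu,k}(n):=\int\ip yn_+\Bigl(\int_0^1\ee^{u\ip ky}\dd u\Bigr)\nu({\rm d}y),\qquad n\in\R^d.
\end{equation}
If this function is finite, it is the support function of a compact convex set $\cZ_{\nu,k}$, which is a zonoid.

\begin{theorem}[Laplace transform of the absorption probability]\label{thm:zonoid}
If $h_{\nu,k}$ is finite, then for every nonempty compact convex $L\subset\R^d$,
\[
\int_{\R^d}\ee^{\ip kx}\,\Pp(x\in\K_\tau+L)\dd x=\int_{\cZ_{\nu,k}+L}\ee^{\ip kx}\dd x.
\]
\end{theorem}

At $k=0$ the left-hand side is an expected volume. The link between expected volumes and zonoids goes back to Vitale~\cite{Vitale}, and expected volumes of L\'evy hulls are computed in \cite{MW,BZ1}. What we add is that an exact identity survives for $k\ne0$, with a zonoid that depends on $k$. This gives access to the absorption probability itself.

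Section~\ref{sec:zonoid} proves Theorem~\ref{thm:zonoid}. Sections~\ref{sec:bridge} and~\ref{sec:iso} evaluate and invert the transform for Brownian motion with drift and for isotropic processes, respectively. Section~\ref{sec:asymp} derives the asymptotics.

\section{Poisson zonoids and proof of the transform identity}\label{sec:zonoid}

Let $\nu$ be a measure on $\R^d\setminus\{0\}$ with $\int\min(1,\|y\|)\,\nu({\rm d}y)<\infty$, and let $\Pi$ be a Poisson process with intensity $\nu$. Then $\sum_{y\in\Pi}\|y\|<\infty$ almost surely, so
\[
\cP_\nu:=\sum_{y\in\Pi}[0,y]
\]
is a random compact convex set. A L\'evy process is the sum of a compound Poisson process and a L\'evy process with bounded jumps, and the latter has second moment $O(t+t^2)$. Hence
\begin{equation}\label{eq:small-time}
\Ee\min(1,\|X_t\|)\le C\sqrt t,\qquad t\ge0.
\end{equation}
In particular, the measure \eqref{eq:nu} satisfies the integrability condition above.

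\subsection{Hitting probabilities of convex sets}
The following lemma is the permutation-averaging identity of Bolotin and Zaporozhets \cite[Proposition~4.9]{BZ1}, applied as in \cite[Section~2]{BZ2} to the indicator of hitting a convex set. It extends Spitzer's combinatorial lemma~\cite{Spitzer}. We include a short proof for completeness.

\begin{lemma}[Partial sums and cycle sums]\label{lem:BZ}
Let $y_1,\dots,y_n\in\R^d$, and let $Q\subset\R^d$ be compact and convex. The number of permutations $\sigma$ for which $Q$ meets $\conv\{\sum_{i\le j}y_{\sigma(i)}:0\le j\le n\}$ equals the number for which $Q$ meets $\sum_I[0,\sum_{i\in I}y_i]$, where $I$ runs over the cycles of $\sigma$.
\end{lemma}

\begin{proof}
The two polytopes are the images under $u\mapsto\sum_iu_iy_i$ of
\[
\Delta_\sigma:=\{u\in[0,1]^n:u_{\sigma(1)}\ge\dots\ge u_{\sigma(n)}\},\qquad
P_\sigma:=\{u\in[0,1]^n:u_{\sigma(i)}=u_i\text{ for all }i\}.
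\]
At each $u\in[0,1]^n$, both $\sum_\sigma\mathbf 1_{\Delta_\sigma}$ and $\sum_\sigma\mathbf 1_{P_\sigma}$ equal the product of the factorials of the multiplicities of the coordinates of $u$. Multiply this identity by the indicator of the closed convex set $\{u:\sum_iu_iy_i\in Q\}$. Then apply the Euler characteristic, which is a linear functional taking the value $1$ on the indicator of every nonempty compact convex set \cite[Section~I.7]{Barvinok}.
\end{proof}

We pass to continuous time by stick-breaking, as is done for convex minorants in \cite{PUB,GCM}.

\begin{proposition}[Hulls and Poisson zonoids]\label{prop:hit}
With $\nu$ as in \eqref{eq:nu}, every compact convex set $Q$ satisfies
\[
\Pp(\K_\tau\cap Q\ne\varnothing)=\Pp(\cP_\nu\cap Q\ne\varnothing).
\]
The same holds for a Minkowski sum of finitely many independent hulls at exponential times, with $\nu$ the sum of their measures \eqref{eq:nu}.
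\end{proposition}

\begin{proof}
Fix $T>0$ and let $V_1,V_2,\ldots$ be independent uniform variables on $(0,1)$, independent of $X$. Put $L_j:=TV_1\cdots V_j$, $n_0:=n$, $n_j:=\lfloor V_jn_{j-1}\rfloor$, and
\[
Y_j:=X_{L_{j-1}}-X_{L_j},\qquad Y^{(n)}_j:=X_{Tn_{j-1}/n}-X_{Tn_j/n}.
\]
The nonzero differences $n_{j-1}-n_j$ are distributed as the cycle lengths of a uniform permutation of $n$ elements, with the cycles ordered by their least elements. Apply Lemma~\ref{lem:BZ} to the $n$ independent, identically distributed increments of $X$ over intervals of length $T/n$, and to all the sets $Q+r\mathbb B_d$, $r\ge0$. Taking expectations gives
\begin{equation}\label{eq:discrete}
\dist\bigl(Q,\conv\{X_{Ti/n}:0\le i\le n\}\bigr)\overset{\rm d}=\dist\Bigl(Q,\sum_j[0,Y_j^{(n)}]\Bigr).
\end{equation}

As $n\to\infty$, the hull on the left tends to $\K_T$ in the Hausdorff metric, by right continuity of $X$. For each $j$, stochastic continuity gives $Y^{(n)}_j\to Y_j$ in probability. Since $Tn_{j-1}/n\le L_{j-1}$, the bound \eqref{eq:small-time} yields
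\[
\Ee\min(1,\|Y^{(n)}_j\|)\le C\sqrt T\,(2/3)^{j-1}
\]
uniformly in $n$, and likewise for $Y_j$. Thus $\sum_j\|Y_j^{(n)}-Y_j\|\to0$ in probability. It follows from \eqref{eq:discrete} that $\dist(Q,\K_T)$ and $\dist(Q,\sum_j[0,Y_j])$ have the same law, and hence the same probability of being zero.

Now take $T=\tau$. The lengths $L_{j-1}-L_j$ then form a Poisson process with intensity $t^{-1}\ee^{-\lambda t}\dd t$; see \cite[Chapter~9]{Kingman} or \cite{PUB}. By the marking theorem, the nonzero $Y_j$ form a Poisson process with intensity $\nu$. This proves the first claim.

For the second, note that $K+L$ meets $Q$ if and only if $K$ meets $Q+(-L)$. We may therefore replace the summands by independent Poisson zonoids one at a time, conditioning on the others, and then superpose the Poisson processes.
\end{proof}

\subsection{Exponential integrals over Poisson zonoids}

\begin{proposition}[Removing the randomness]\label{prop:exp}
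Let $\int\min(1,\|y\|)\,\nu({\rm d}y)<\infty$, and let $h_{\nu,k}$ be finite. For every nonempty compact convex $L$,
\[
\Ee\int_{\cP_\nu+L}\ee^{\ip kx}\dd x=\int_{\cZ_{\nu,k}+L}\ee^{\ip kx}\dd x.
\]
\end{proposition}

\begin{proof}
The functional $f(L):=\int_L\ee^{\ip kx}\dd x$ is continuous on compact convex sets in the Hausdorff metric. Adding $t[0,y]$ to $L$ prolongs every chord parallel to $y$ by the vector $ty$. Fubini's theorem therefore gives
\[
f(L+t[0,y])=f(L)+C(L,y)\int_0^t\ee^{u\ip ky}\dd u,\qquad t\ge0,
\]
where $C(L,y)$ does not depend on $t$. Let $J$ be a Poisson variable with mean $\mu$, and put $t_*:=\mu\int_0^1\ee^{u\ip ky}\dd u$. Then $\Ee\,\ee^{J\ip ky}=\ee^{t_*\ip ky}$, and $\Ee J=t_*$ if $\ip ky=0$. In either case,
\begin{equation}\label{eq:one-atom}
\Ee f(L+J[0,y])=f(L+t_*[0,y]).
\end{equation}
This is the claim for $\nu=\mu\delta_y$. If $\nu$ has finite support, apply \eqref{eq:one-atom} to one atom after another, including the remaining segments in $L$.

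Next let $\nu$ be finite with compact support in $\R^d\setminus\{0\}$. Push $\nu$ and $\Pi$ forward by finitely valued maps that converge uniformly to the identity on the support. Both the random and the deterministic zonoids converge in the Hausdorff metric. The values of $f$ are bounded by $C\ee^{C\#\Pi}$, which is integrable, so the identity passes to the limit.

In general, restrict $\nu$ to $\{1/j\le\|y\|\le j\}$. As $j\to\infty$, the two zonoids increase and converge to $\cP_\nu$ and $\cZ_{\nu,k}$. Monotone convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zonoid}]
Proposition~\ref{prop:hit} with $Q=x+(-L)$ gives $\Pp(x\in\K_\tau+L)=\Pp(x\in\cP_\nu+L)$. Integrate against $\ee^{\ip kx}$ and use Proposition~\ref{prop:exp}.
\end{proof}

\section{Proof of the absorption formula for Brownian bridges}\label{sec:bridge}

\subsection{Reduction to Brownian motion with drift}
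In this section $X_t=W_t+te$, where $W$ is a standard Brownian motion. Put $\K_\infty:=\bigcup_{T>0}\K_T$ and $p_\infty(x):=\Pp(x\in\K_\infty)$.

By Blumenthal's zero--one law, $W$ visits each of the $2^d$ open orthants at arbitrarily small times. By local absolute continuity the same is true of $X$ and of $t\mapsto\beta_{T-t}-b$. Almost surely, therefore, $0$ is an interior point of $\K_\infty$, and omitting the time $t=T$ does not change the hull of the bridge.

For $t<T$, the bridge has Doob's representation
\[
\beta_t=\Bigl(1-\frac tT\Bigr)\Bigl(a+W_u+\frac uTb\Bigr),\qquad u=\frac{tT}{T-t}.
\]
As in \cite{K,KOU}, we use the fact that positive scalar factors do not affect whether the origin lies in a convex hull. Together with Brownian scaling, this gives
\begin{equation}\label{eq:reduction}
p_{d,T}(a,b)=p_\infty(-\|b\|a/T).
\end{equation}

We shall also need the bound
\begin{equation}\label{eq:tail}
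p_\infty(x)\le\ee^{\ip ex-\|x\|}.
\end{equation}
It is trivial if $x$ is a nonnegative multiple of $e$. Otherwise, let $n$ be the unit vector in the direction of $x/\|x\|-e$. Then $\ip ne<0<\ip nx$, and
\[
p_\infty(x)\le\Pp\Bigl(\sup_{t\ge0}\ip n{X_t}\ge\ip nx\Bigr)=\ee^{2\ip ne\ip nx}=\ee^{\ip ex-\|x\|}.
\]

\subsection{The zonoid of Brownian motion}
For $\|p\|<1$, define
\[
f_p(n):=\frac{\sqrt{(1-\|p\|^2)\|n\|^2+\ip pn^2}+\ip pn}{1-\|p\|^2},\qquad n\in\R^d.
\]
This is the support function of an ellipsoid. For $\|n\|=1$, put $\psi:=\sqrt{1-\|p'\|^2}$, so that $1-\|p\|^2=\psi^2-\ip pn^2$. Direct differentiation gives
\begin{equation}\label{eq:funk}
f_p(n)=\frac1{\psi-\ip pn},\qquad
\nabla_nf_p(n)=\frac{n+p'/\psi}{\psi-\ip pn}=\nabla_p\log f_p(n),\qquad
\nabla_n^2f_p(n)\big|_{n^\perp}=\frac I\psi+\frac{p'p'^{\mathsf T}}{\psi^3}.
\end{equation}
(The function $f_p(n)$ is the Funk metric of the ball, and the middle identity is a classical property of that metric~\cite{Okada}.) For real $\xi,\eta$ of norm less than $1$, let $\mathcal Y(\xi,\eta)$ be the convex body with support function
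\[
h:=\int_0^1f_{\eta+u(\xi-\eta)}\dd u.
\]

\begin{lemma}[Exponential integral over $\mathcal Y$]\label{lem:Y}
With the notation \eqref{eq:data},
\[
\ip{\xi-\eta}e\int_{\mathcal Y(\xi,\eta)}\ee^{\ip{\xi-\eta}x}\dd x=\int_{\mathbb S^{d-1}}\ip ne\,\frac{c-\ip\eta n}{s-\ip\xi n}\,\frac{B_d}{csN}\dd n.
\]
\end{lemma}

\begin{proof}
The function $h$ is smooth away from $0$, and $M:=\nabla^2h(n)|_{n^\perp}$ is positive definite. Hence $n\mapsto\nabla h(n)$ parametrizes the boundary by its outer normal, with surface element $\det M\dd n$; see \cite[Section~2.5]{Schneider}. By the divergence theorem, the left-hand side equals
\[
\int_{\mathbb S^{d-1}}\ip ne\,\ee^{\ip{\xi-\eta}{\nabla h(n)}}\det M\dd n.
\]
The middle identity in \eqref{eq:funk} shows that the exponential is $f_\xi(n)/f_\eta(n)=(c-\ip\eta n)/(s-\ip\xi n)$. It remains to prove that $\det M=B_d/(csN)$. By continuity we may assume $q=\|\xi'-\eta'\|>0$.

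Let $d\ge3$. Parametrize the segment from $\eta'$ to $\xi'$ as
\[
p'=R\sin\theta\,v_1+rv_2,\qquad -\pi/2<\theta_0\le\theta\le\theta_1<\pi/2,
\]
where $v_1,v_2\in n^\perp$ are orthonormal, $r^2=D/q^2$ and $R=\sqrt{1-r^2}$. Then $\psi=R\cos\theta$ and $q\dd u=\psi\dd\theta$, so
\[
qM=\int_{\theta_0}^{\theta_1}\Bigl(I+\frac{p'p'^{\mathsf T}}{\psi^2}\Bigr)\dd\theta.
\]
Write $\varphi:=\theta_1-\theta_0$, and let $[\,\cdot\,]$ denote the increment from $\theta_0$ to $\theta_1$. The matrix $qM$ equals $\varphi I$ on the orthogonal complement of $v_1,v_2$ in $n^\perp$. On their span it equals
\[
\begin{pmatrix}[\tan\theta]&(r/R)[\sec\theta]\\ (r/R)[\sec\theta]&\varphi+(r/R)^2[\tan\theta]\end{pmatrix}.
\]
Since $c=R\cos\theta_0$ and $s=R\cos\theta_1$, we have
\[
[\tan\theta]=\frac{R^2\sin\varphi}{cs},\qquad[\tan\theta]^2-[\sec\theta]^2=\frac{2R^2(1-\cos\varphi)}{cs},\qquad\tan\frac\varphi2=\frac q{c+s}.
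\]
Moreover $(c+s)^2+q^2=2N$. Thus $\varphi=q\Theta$, $\sin\varphi=q(c+s)/N$ and $1-\cos\varphi=q^2/N$. Consequently,
\[
\det M=\frac{\varphi^{d-3}\bigl(R^2\varphi\sin\varphi+2r^2(1-\cos\varphi)\bigr)}{q^{d-1}cs}
=\frac{\Theta^{d-3}\bigl((1-r^2)(c+s)\Theta+2r^2\bigr)}{csN}=\frac{B_d}{csN}.
\]
For $d=2$, take $r=0$ and omit $v_2$. Then $M=[\tan\theta]/q=(c+s)/(csN)$, as required.
\end{proof}

\begin{proposition}[Laplace transform for an infinite time horizon]\label{prop:laplace}
For real $\xi$ with $\|\xi\|<1$,
\begin{equation}\label{eq:laplace}
\int_{\R^d}\ee^{\ip{\xi-e}x}p_\infty(x)\dd x=F_d(\xi).
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau$ have rate $\lambda$, and put $z:=\sqrt{1+2\lambda}$. Then
\[
\nu({\rm d}y)=\ee^{\ip ey}\int_0^\infty t^{-1}\ee^{-z^2t/2}\,\Pp(W_t\in{\rm d}y)\dd t.
\]
Let $\|p\|\le1$ and $\|n\|=1$. Integrate out $y'$, and use the Laplace transform of the Brownian first-passage density. This gives
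\begin{align*}
\int\ip yn_+\ee^{\ip{p-e}y}\,\nu({\rm d}y)
&=\int_0^\infty\ee^{\ip pnv}\int_0^\infty\frac{v\,\ee^{-v^2/(2t)}}{\sqrt{2\pi t^3}}\,\ee^{-(z^2-\|p'\|^2)t/2}\dd t\dd v\\
&=\frac1{\sqrt{z^2-\|p'\|^2}-\ip pn}=\frac{f_{p/z}(n)}z.
\end{align*}
Hence $\cZ_{\nu,\xi-e}=z^{-1}\mathcal Y(\xi/z,e/z)$, and Theorem~\ref{thm:zonoid} yields
\[
\int_{\R^d}\ee^{\ip{\xi-e}x}\,\Pp(x\in\K_\tau)\dd x=z^{-d}\int_{\mathcal Y(\xi/z,\,e/z)}\ee^{\ip{\xi-e}x/z}\dd x.
\]
As $\lambda\downarrow0$, the left-hand side increases to the integral in \eqref{eq:laplace}.

On the right, apply Lemma~\ref{lem:Y} to the pair $(\xi/z,e/z)$. For this pair, $s$, $N$ and $s-\ip{\xi/z}n$ are at least $1-\|\xi\|$, and $B_d$ is bounded uniformly in $z$ and $n$. The ratio $(c-\ip{e/z}n)/c$ lies in $[0,2]$. As $z\downarrow1$, we have $c\to|\ip en|$, so this ratio tends to $2$ if $\ip en<0$ and to $0$ if $\ip en>0$. Dominated convergence gives \eqref{eq:F}.
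\end{proof}

\subsection{Fourier inversion}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
\emph{Continuation to imaginary arguments.}
Fix $n$ with $c=-\ip en>0$. Let $\xi=\ii\zeta$ and write $\zeta=t\omega+vn$, where $t\ge0$, $v\in\R$, and $\omega\perp n$ is a unit vector. Put
\[
w:=1-\ii t\ip e\omega,\qquad\delta:=\sqrt{c^2+\ip e\omega^2}.
\]
Then
\begin{equation}\label{eq:imag}
s=\sqrt{1+t^2},\quad N=w+cs,\quad1-\ip\xi e=w+\ii cv,\quad s-\ip\xi n=s-\ii v,\quad D=-t^2(1-\delta^2).
\end{equation}
Since $\re q^2\ge-t^2$, we also have
\begin{equation}\label{eq:denominator}
\re\bigl((c+s)^2+u^2q^2\bigr)\ge1+(1-u)t^2,\qquad0\le u\le1.
\end{equation}
Thus $s^2$ and each factor in the denominators of the integrals defining $\Theta$, $\Lambda$ and $F_d$ have real part at least $1$. This remains true for $c=0$. By compactness, for every $R$ there is $\varepsilon>0$ such that \eqref{eq:F} defines a holomorphic function on $\{\|\re\xi\|<\varepsilon,\ \|\operatorname{Im}\xi\|<R\}$. By \eqref{eq:tail}, the left-hand side of \eqref{eq:laplace} is holomorphic on $\{\|\re\xi\|<1\}$. The identity theorem now shows that $F_d(\ii\zeta)$ is the Fourier transform of the integrable function $\ee^{-\ip ex}p_\infty(x)$.

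\medskip
\emph{Absolute convergence.}
By \eqref{eq:denominator}, both $|\Lambda|$ and $|\Theta|/(c+s)$ are at most $Cs^{-2}\log(2s)$. Therefore
\begin{equation}\label{eq:B-bound}
|B_d|\le Cs^{3-d}\log^{d-2}(2s),
\end{equation}
where $C$ depends only on $d$. Also $|N|\ge cs$, and the Cauchy--Schwarz inequality gives
\[
\int_\R\frac{{\rm d}v}{|w+\ii cv|\,|s-\ii v|}\le\frac\pi{\sqrt{cs}}.
\]
The integral of the absolute value over $(\zeta,n)$ is consequently at most
\[
C\int_{\mathbb S^{d-1}}|\ip en|^{-1/2}\dd n\int_0^\infty t^{d-2}s^{1/2-d}\log^{d-2}(2s)\dd t<\infty.
\]

\medskip
\emph{Equality at every point.}
By Fourier inversion, $p_\infty$ agrees outside a null set with the continuous function
\[
\widetilde p(x):=\frac{\ee^{\ip ex}}{(2\pi)^d}\int_{\R^d}\ee^{-\ii\ip\zeta x}F_d(\ii\zeta)\dd\zeta.
\]
Given $x$, choose points $x_j^\pm=(1\pm1/j)x+o(1/j)$ outside that null set. Recall that $\K_\infty$ is convex and almost surely contains a neighborhood of $0$. If $x\in\K_\infty$, it follows that $x_j^-\in\K_\infty$ for all large $j$. If $x_j^+\in\K_\infty$ for infinitely many $j$, it follows that $x\in\K_\infty$. Fatou's lemma gives
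\[
\widetilde p(x)=\lim_jp_\infty(x_j^+)\le p_\infty(x)\le\lim_jp_\infty(x_j^-)=\widetilde p(x).
\]
Together with \eqref{eq:reduction}, this proves \eqref{eq:bridge}.
\end{proof}

\section{Proof of the absorption formulas for isotropic processes}\label{sec:iso}

\subsection{The general formula}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $\nu$ be the sum of the $m$ measures \eqref{eq:nu}. By Proposition~\ref{prop:hit}, we may replace $\mathcal S$ by $\cP_\nu$. The measure $\nu$ is isotropic. In the coordinates $(y_1,y_2)=r(\sin\theta,\cos\theta)$, its planar marginal therefore has the form $\mu({\rm d}r)\dd\theta/(2\pi)$.

\medskip
\emph{The functions $\ell$, $U$ and $g$ in terms of $\mu$.}
Frullani's integral gives
\begin{equation}\label{eq:ell-mu}
\ell(k)=\int(1-\ee^{\ii ky_1})\,\nu({\rm d}y)=\int(1-J_0(kr))\,\mu({\rm d}r).
\end{equation}
For $t\ge0$, the number $J_0(t/\sin\theta)$ is the mean of $\exp(\ii t(\cos\beta+\cot\theta\sin\beta))$ over $\beta\in[0,2\pi]$. If $\theta$ is uniform on $(0,\pi)$, then $\cot\theta$ is a standard Cauchy variable. Hence
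\[
\frac2\pi\int_0^{\pi/2}J_0\Bigl(\frac t{\sin\theta}\Bigr)\dd\theta=\frac1\pi\int_0^\pi\exp(\ii t\ee^{\ii\beta})\dd\beta=1-\frac2\pi\Si(t),
\]
where $\Si(t):=\int_0^tu^{-1}\sin u\dd u$. The last equality follows by differentiating in $t$. Inserting \eqref{eq:ell-mu} into \eqref{eq:U}, we find
\begin{equation}\label{eq:U-mu}
U(q)=\rho q+\frac1\pi\int\Si(qr)\,\mu({\rm d}r),\qquad g(q)=\rho q+\frac1\pi\int\sin(qr)\,\mu({\rm d}r).
\end{equation}
Finiteness and differentiation under the integral are justified by $\int\min(1,r)\,\mu({\rm d}r)<\infty$.

\medskip
\emph{Truncated measures.}
For the moment, replace $\nu$ by its restriction to $\{1/j\le\|y\|\le j\}$, and define $\ell,U,g,\phi_d$ by \eqref{eq:ell-mu}, \eqref{eq:U-mu} and \eqref{eq:phi}. For real $z\ne0$, the set $\cZ_{\nu,ze_1}+\rho\mathbb B_d$ is a body of revolution about the first axis. Its support function is differentiable away from $0$, since $\nu$ charges no hyperplane through the origin. For $|\beta|\le\pi/2$, its boundary point with outer normal $(\sin\beta,\cos\beta,0,\dots,0)$ lies in the first coordinate plane and has coordinates
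\[
(x_1(\beta),x_2(\beta))=\rho(\sin\beta,\cos\beta)+\int\mu({\rm d}r)\int_{\beta-\pi/2}^{\beta+\pi/2}(1,\cot\theta)\,\frac{\ee^{zr\sin\theta}-1}z\,\frac{{\rm d}\theta}{2\pi}.
\]
With a dot denoting the derivative in $\beta$, it follows that
\begin{equation}\label{eq:profile}
\begin{gathered}
\dot x_1=\rho\cos\beta+\frac1{\pi z}\int\sinh(zr\cos\beta)\,\mu({\rm d}r),\qquad\dot x_2=-\dot x_1\tan\beta,\\
zx_1(0)=\frac12\int(\ee^{zy_1}-1)\,\nu({\rm d}y),\qquad x_2(\pm\pi/2)=0.
\end{gathered}
\end{equation}
The section at height $x_1(\beta)$ is a $(d-1)$-dimensional ball of radius $x_2(\beta)$. Proposition~\ref{prop:exp} thus gives
\[
\Ee\int_{\cP_\nu+\rho\mathbb B_d}\ee^{z\ip x{e_1}}\dd x=\kappa_{d-1}\int_{-\pi/2}^{\pi/2}\ee^{zx_1(\beta)}x_2(\beta)^{d-1}\dot x_1(\beta)\dd\beta.
\]
Both sides extend to entire functions of $z$; for the left-hand side, use $\cP_\nu\subset j(\#\Pi)\mathbb B_d$. At $z=\ii k$ with $k>0$, the relations \eqref{eq:profile} become
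\[
\dot x_1=\frac{g(k\cos\beta)}k,\qquad x_2=\frac{U(k\cos\beta)}k,\qquad zx_1=-\frac{\ell(k)}2+\ii\int_0^\beta g(k\cos\theta)\dd\theta.
\]
Hence the integrable radial function $x\mapsto\Pp(x\in\cP_\nu+\rho\mathbb B_d)$ has Fourier transform
\[
2\kappa_{d-1}(d-1)!\,k^{-d}\phi_d(k)
\]
at frequencies of norm $k$. Convolve with the density of $\sigma Z$ and invert in polar coordinates. Since $d!\,\kappa_d\kappa_{d-1}=2(2\pi)^{d-1}$, the result is \eqref{eq:iso-smooth} for the truncated measure.

\medskip
\emph{Removing the truncation.}
For the original measure $\nu$, put
\[
\bar g(k):=\rho k+\frac1\pi\int\min(1,k\|y\|)\,\nu({\rm d}y).
\]
This function is nondecreasing and grows at most linearly. For $\nu$ and all its truncations, $|g|\le\bar g$, $|U|\le2\bar g$ and $\ell\ge0$. Thus
\begin{equation}\label{eq:phi-bound}
|\phi_d(k)|\le C\bar g(k)^d,
\end{equation}
and the truncated functions $\phi_d$ converge pointwise to the original one as $j\to\infty$.

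The large jumps of each $X^{(i)}$ have a finite logarithmic moment \cite[Theorem~25.3]{Sato}. The decomposition used for \eqref{eq:small-time} and the subadditivity of $\log(1+\|\cdot\|)$ then give
\begin{equation}\label{eq:log-moment}
\Ee\log(1+\|X^{(i)}_t\|)\le C(\sqrt t+t).
\end{equation}
So $\int\log(1+\|y\|)\,\nu({\rm d}y)<\infty$, which implies $\int_0^1\bar g(k)k^{-1}\dd k<\infty$. Dominated convergence therefore applies on the right of \eqref{eq:iso-smooth}. On the left, the truncated zonoids converge to $\cP_\nu$ in the Hausdorff metric, and Gaussian measure is continuous on compact convex sets. This proves \eqref{eq:iso-smooth}.

\medskip
\emph{Removing the Gaussian vector.}
Let $\rho=0$. For $k\ge1$, \eqref{eq:small-time} gives $\Ee\min(1,k\|X_t^{(i)}\|)\le\min(1,Ck\sqrt t)$. Hence $\bar g(k)=O(\log k)$ as $k\to\infty$. Since $|\Omega_d(t)|\le\min(1,Ct^{-1/2})$, the bound \eqref{eq:phi-bound} shows that the integral in \eqref{eq:iso} converges absolutely and is continuous in $\|x\|>0$.

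The function $r\mapsto\Pp(re_1\in\mathcal S)$ is nonincreasing, because $\mathcal S$ is convex and contains $0$. Letting $\sigma\downarrow0$ in \eqref{eq:iso-smooth} proves \eqref{eq:iso} at its points of continuity. A monotone function that agrees with a continuous function on a dense subset of $(0,\infty)$ agrees with it everywhere.
\end{proof}

\subsection{Stable processes and Brownian motion}\label{subsec:special}
From now on $\rho=0$. If $\chi_j(k)=k^\alpha$, then \eqref{eq:U} gives
\begin{equation}\label{eq:g-stable}
g(q)=\frac\alpha\pi\sum_{j=1}^m\int_0^{\pi/2}\frac{q^\alpha}{q^\alpha+\lambda_j\sin^\alpha\theta}\dd\theta,\qquad U(q)=\int_0^q\frac{g(v)}v\dd v.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:mellin}]
By \eqref{eq:g-stable}, $g(q)=O(q^\varepsilon)$ for every $0<\varepsilon<\min(1,\alpha)$. Hence $\phi_d(k)=O(k^{d\varepsilon})$ near zero, and $\int_0^\infty|k^{-z-1}\phi_d(k)|\dd k<\infty$ on the stated strip. Put $x=0$ in \eqref{eq:iso-smooth}, multiply by $\sigma^{z-1}$, and integrate over $\sigma>0$. The right-hand side becomes
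\[
\frac{2^{z/2}\,\Gamma(z/2)}\pi\int_0^\infty k^{-z-1}\phi_d(k)\dd k.
\]
By scaling, the left-hand side is the required Mellin transform multiplied by
\[
\Ee\,\tau_1^{z/\alpha}\;\Ee\|Z\|^{-z}=\Gamma(1+z/\alpha)\,\frac{2^{-z/2}\,\Gamma((d-z)/2)}{\Gamma(d/2)}.
\]
Tonelli's theorem justifies this for real $z$, and Fubini's theorem then applies to complex $z$.
\end{proof}

For standard Brownian motions, \eqref{eq:g-stable} holds with $\alpha=2$ and with $2\lambda_j$ in place of $\lambda_j$. Evaluating the integral gives
\[
g(q)=\sum_j\frac q{\psi_j(q)},\qquad U(q)=\sum_j\arsinh\frac q{\sqrt{2\lambda_j}},\qquad
\vartheta:=\int_0^\beta g(k\cos\theta)\dd\theta=\sum_j\arcsin\frac{k\sin\beta}{\psi_j(k)}.
\]
Integrate \eqref{eq:phi} by parts and substitute $q=k\cos\beta$. The boundary terms vanish, so
\begin{equation}\label{eq:parts}
\phi_d(k)=\Bigl(\prod_j\frac{\sqrt{2\lambda_j}}{\psi_j(k)}\Bigr)\int_0^k\sin\vartheta\;\frac{U(q)^{d-2}}{(d-2)!}\,U'(q)\dd q.
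\end{equation}
For $m=2$, the addition formula gives
\[
\sin\vartheta=\frac{\sqrt{k^2-q^2}\,(\psi_1(q)+\psi_2(q))}{\psi_1(k)\psi_2(k)}.
\]
Since $U'=1/\psi_1+1/\psi_2$, this proves \eqref{eq:phi-two}.

\begin{remark}[Recovering the Gaussian-point formula]
Take one standard Brownian motion and $\lambda_1=1/2$. Put $\Delta:=k^2-\sinh^2u$ and $\Psi_d(u):=\sum_{j\ge0}u^{d+2j}/(d+2j)!$, and consider
\[
I(k):=\int_0^{\arsinh k}\frac{\Psi_d(u)}{\sqrt\Delta}\dd u.
\]
Substitute $\sinh u=k\sin\theta$, differentiate in $k$, and substitute back. This gives the first equality in
\[
kI'(k)=\int_0^{\arsinh k}\frac{(\Psi_d'\cosh u-\Psi_d\sinh u)\sinh u}{\cosh^2u\,\sqrt\Delta}\dd u
=\frac1{1+k^2}\int_0^{\arsinh k}\frac{u^{d-2}\sqrt\Delta}{(d-2)!}\dd u=\phi_d(k).
\]
The second is an integration by parts against $\sqrt\Delta/\cosh u$, using $\Psi_d''-\Psi_d=u^{d-2}/(d-2)!$. The third is \eqref{eq:parts}. At $x=0$, formula \eqref{eq:iso-smooth} can now be written as
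\[
\int_0^\infty\sigma^2k\,\ee^{-\sigma^2k^2/2}\Bigl(\Pp(Z/k\in\K_1)-\frac2\pi I(k)\Bigr)\dd k=0,\qquad\sigma>0.
\]
Uniqueness of Laplace transforms gives $\Pp(Z/k\in\K_1)=\frac2\pi I(k)$. This is the Brownian-motion part of \cite[Theorem~5.1]{KOU}, from which the Brownian-motion part of \cite[Theorem~1.1]{K} is derived.
\end{remark}

\section{Proofs of the large-time asymptotics}\label{sec:asymp}

\subsection{Brownian bridges}

\begin{proof}[Proof of Theorem~\ref{thm:bridge-asymp}]
Put $x:=-a/\|a\|$ and $\varepsilon:=\|a\|\|b\|/T$. By \eqref{eq:reduction}, we must estimate $1-p_\infty(\varepsilon x)$ as $\varepsilon\downarrow0$. The angle between $x$ and $-e$ is $\theta$. We use the notation of \eqref{eq:imag} and abbreviate $x_n:=\ip xn$, $x_\omega:=\ip x\omega$, $e_\omega:=\ip e\omega$.

\medskip
\emph{Integrating out the normal frequency.}
We have
\[
\frac N{(w+\ii cv)(s-\ii v)}=\frac1{s-\ii v}+\frac c{w+\ii cv}=\int_\R\ee^{\ii vy}\,\ee^{-sy_+-wy_-/c}\dd y.
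\]
Fourier inversion in $v$ therefore turns the formula $p_\infty=\widetilde p$ into
\begin{equation}\label{eq:partial}
\ee^{-\varepsilon\ip ex}p_\infty(\varepsilon x)=\frac2{(2\pi)^{d-1}}\iint_{\ip ne<0}\int_0^\infty V(t)\,\ee^{-\varepsilon E(t)}\dd t\dd\omega\dd n,
\end{equation}
where $\omega$ runs over the unit sphere of $n^\perp$ and
\[
V(t):=\frac{t^{d-2}cB_d}{sN^2},\qquad E(t):=\ii tx_\omega+s(x_n)_++\frac wc(x_n)_-.
\]
Subtract \eqref{eq:partial} from its value $1$ at $\varepsilon=0$. This gives
\begin{equation}\label{eq:I-eps}
1-p_\infty(\varepsilon x)=\frac2{(2\pi)^{d-1}}\iint_{\ip ne<0}I_\varepsilon\dd\omega\dd n+O(\varepsilon),\qquad I_\varepsilon:=\int_0^\infty V(t)\bigl(1-\ee^{-\varepsilon E(t)}\bigr)\dd t.
\end{equation}

\medskip
\emph{Domination.}
From $N=1+cs-\ii te_\omega$ we get $|N|\ge s\delta\ge sc$ and $|N|\ge|w|$. Thus $|E|\le3|N|/c$. Also $\re E\ge0$, and \eqref{eq:B-bound} gives $|V|\le Cc|N|^{-2}\log^{d-2}(2s)$. Hence
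\[
\bigl|V(1-\ee^{-\varepsilon E})\bigr|\le\frac C\delta\,\log^{d-2}(2s)\min\Bigl(\frac\varepsilon s,\frac1{s^2}\Bigr),
\]
so that $|I_\varepsilon|\le C\delta^{-1}\varepsilon\log^{d-1}(1/\varepsilon)$ for $\varepsilon<1/2$. The number $\delta$ is the length of the projection of $e$ onto the plane spanned by $n$ and $\omega$. For a uniform orthonormal pair $(n,\omega)$, it is distributed as the norm of two coordinates of a uniform unit vector. So $\delta^{-1}$ is integrable.

\medskip
\emph{The limit for fixed $(n,\omega)$.}
Let $t\to\infty$ and put $z:=2N/(c+s)^2$. Then $\re z>0$, and $|z|$ is of order $1/t$. Using $(c+s)^2+q^2=2N$, we obtain
\[
(c+s)\Theta=\int_0^1\frac{2\dd u}{1-(1-z)u^2}=\frac1{\sqrt{1-z}}\log\frac{1+\sqrt{1-z}}{1-\sqrt{1-z}}\sim\log t.
\]
Since $q^2\sim-t^2$, it follows that $\Lambda\sim t^{-2}\log t$. By \eqref{eq:imag}, $B_d\sim\delta^2t^{3-d}\log^{d-2}t$. Therefore
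\[
V(t)\sim c\,\frac{c+\ii e_\omega}{c-\ii e_\omega}\,\frac{\log^{d-2}t}{t^2},\qquad\frac{E(t)}t\to\ii x_\omega+(x_n)_+-\frac{\ii e_\omega}c(x_n)_-.
\]
The range $t>1/\varepsilon$ contributes $O(\varepsilon\log^{d-2}(1/\varepsilon))$ to $I_\varepsilon$. Replacing $1-\ee^{-\varepsilon E}$ by $\varepsilon E$ on the remaining range causes an error of the same order. Consequently,
\[
\frac{I_\varepsilon}{\varepsilon\log^{d-1}(1/\varepsilon)}\to\frac{H(n,\omega)}{d-1},\qquad
H(n,\omega):=\frac{c+\ii e_\omega}{c-\ii e_\omega}\bigl(\ii cx_\omega+c(x_n)_+-\ii e_\omega(x_n)_-\bigr).
\]
Set $H:=0$ when $\ip ne\ge0$.

\medskip
\emph{The angular integral.}
The measure ${\rm d}\omega\dd n$ is invariant under rotations of the pair $(n,\omega)$ within its plane. It is also invariant under $\omega\mapsto-\omega$, which conjugates $H$. We may thus integrate $\re H$, averaging first over these rotations.

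Fix the plane. Since $H$ is positively homogeneous of degree one in each of the projections of $-e$ and $x$, we may normalize both to length one. Choose polar coordinates in which they have angles $0$ and $\varphi\in[0,\pi]$. Let $n$ and $\omega$ have angles $\beta$ and $\beta+\pi/2$. Then
\[
c=\cos\beta,\qquad e_\omega=\sin\beta,\qquad x_n+\ii x_\omega=\ee^{\ii(\varphi-\beta)},
\]
and
\begin{align*}
\int_{-\pi}^{\pi}\re H\dd\beta
&=\int_{\varphi-\pi/2}^{\pi/2}\cos\beta\cos(\varphi+\beta)\dd\beta-\sin\varphi\int_{-\pi/2}^{\varphi-\pi/2}\sin2\beta\dd\beta\\
&=\frac{\sin\varphi+(\pi-\varphi)\cos\varphi}2=\int_{-\pi}^\pi(\cos\beta)_+(\cos(\varphi-\beta))_+\dd\beta.
\end{align*}
So $H$ has the same integral over all pairs $(n,\omega)$ as $\ip{-e}n_+\ip xn_+$.

The projection of a uniform unit vector onto a plane containing $e$ and $x$ has uniform direction, independent of its length, and mean squared length $2/d$. By the last equality above, the spherical mean of $\ip{-e}n_+\ip xn_+$ is therefore $(\sin\theta+(\pi-\theta)\cos\theta)/(2\pi d)$. The total mass of ${\rm d}\omega\dd n$ is $2(2\pi)^{d-1}/(d-2)!$. Dominated convergence in \eqref{eq:I-eps} now yields
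\[
1-p_\infty(\varepsilon x)\sim\frac{2(\sin\theta+(\pi-\theta)\cos\theta)}{\pi\,d!}\,\varepsilon\log^{d-1}(1/\varepsilon),
\]
which is the assertion.
\end{proof}

\subsection{Stable processes and intersections}

\begin{proof}[Proof of Theorem~\ref{thm:stable-asymp}]
Fix the rates $\lambda_j$, and put $\lambda_*:=\sqrt{\lambda_1\cdots\lambda_m}$. We first show that
\begin{equation}\label{eq:small-r}
\Pp(re_1\notin\mathcal S)\sim\lambda_*A_{d,\gamma}\,r^\gamma\,\frac{(\gamma\log(1/r))^{d-1}}{(d-1)!},\qquad r\downarrow0.
\end{equation}
By \eqref{eq:g-stable}, $g(q)$ increases to $\gamma$ as $q\to\infty$. Hence $U$ is increasing and $U(q)\sim\gamma\log q$. Also $\ee^{-\ell(k)/2}\le\lambda_*k^{-\gamma}$, with asymptotic equality as $k\to\infty$. It follows that
\begin{equation}\label{eq:phi-decay}
|\phi_d(k)|\le Ck^{-\gamma}\log^{d-1}(2+k),\qquad k>0.
\end{equation}
Together with \eqref{eq:phi-bound}, this makes $\phi_d(k)/k$ integrable on $(0,\infty)$.

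By Blumenthal's law, an isotropic stable process visits every open orthant immediately. Thus $0$ is almost surely an interior point of $\mathcal S$, and letting $x\to0$ in \eqref{eq:iso} gives $\frac2\pi\int_0^\infty\phi_d(k)k^{-1}\dd k=1$. Hence
\begin{equation}\label{eq:complement}
\Pp(re_1\notin\mathcal S)=\frac2\pi\int_0^\infty\bigl(1-\Omega_d(kr)\bigr)\phi_d(k)\,\frac{{\rm d}k}k.
\end{equation}

\medskip
\emph{The case $\gamma<2$.}
Dominated convergence in \eqref{eq:phi} gives
\[
\phi_d(k)\sim\lambda_*\sin\Bigl(\frac{\pi\gamma}2\Bigr)k^{-\gamma}\,\frac{(\gamma\log k)^{d-1}}{(d-1)!},\qquad k\to\infty.
\]
If $u_1$ is a coordinate of a uniform unit vector, then
\[
\int_0^\infty\frac{1-\Omega_d(t)}{t^{1+\gamma}}\dd t=\frac{\pi\,\Ee|u_1|^\gamma}{2\,\Gamma(1+\gamma)\sin(\pi\gamma/2)}=\frac{\pi A_{d,\gamma}}{2\sin(\pi\gamma/2)}.
\]
Substitute $t=kr$ in \eqref{eq:complement} and divide by $r^\gamma\log^{d-1}(1/r)$. For $r<1/2$, \eqref{eq:phi-decay} provides the integrable majorant $C\min(1,t^2)\,t^{-1-\gamma}\log^{d-1}(2+t)$. Passing to the limit gives \eqref{eq:small-r}.

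\medskip
\emph{The case $\gamma=2$.}
Here $m=\alpha=2$, and the leading term found above vanishes. We use \eqref{eq:phi-two} instead, with $\lambda_j$ in place of $2\lambda_j$. The ratio $(\psi_1+\psi_2)^2/(\psi_1\psi_2)$ is bounded and tends to $4$ at infinity, and $\int_0^k\sqrt{k^2-q^2}\dd q=\pi k^2/4$. After the substitution $q=ku$, dominated convergence gives
\[
\phi_d(k)\sim\pi\lambda_*\,k^{-2}\,\frac{(2\log k)^{d-2}}{(d-2)!}.
\]
Split \eqref{eq:complement} at $k=1/r$ and use $1-\Omega_d(t)=t^2/(2d)+O(t^4)$. We obtain
\[
\Pp(re_1\notin\mathcal S)=\frac{r^2}{\pi d}\int_0^{1/r}k\,\phi_d(k)\dd k+O\bigl(r^2\log^{d-2}(1/r)\bigr)\sim\frac{\lambda_*r^2}{2d}\,\frac{(2\log(1/r))^{d-1}}{(d-1)!}.
\]
Since $A_{d,2}=1/(2d)$, this is again \eqref{eq:small-r}.

\medskip
\emph{Deterministic times.}
We finish with a monotone density argument, similar to that of \cite[Lemma~4.1]{K}. For $t\in[0,\infty)^m$ and $T>1$, put
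\[
f(t):=\Pp\Bigl(x\notin\sum_j\K^{(j)}_{t_j}\Bigr),\qquad R(T):=\frac{A_{d,\gamma}\|x\|^\gamma}{(d-1)!\,T^{m/2}}\Bigl(\frac m2\log T\Bigr)^{d-1}.
\]
Apply \eqref{eq:small-r} with $r=\|x\|T^{-1/\alpha}$ and use scaling. For every $\lambda\in(0,\infty)^m$, we get
\[
\int_{[0,\infty)^m}\ee^{-\ip\lambda t}\,\frac{f(Tt)}{R(T)}\dd t\longrightarrow\frac1{\lambda_*}=\int_{[0,\infty)^m}\ee^{-\ip\lambda t}\prod_j\frac1{\sqrt{\pi t_j}}\dd t.
\]
After multiplication by $\ee^{-t_1-\dots-t_m}$ the measures are finite, and the continuity theorem for Laplace transforms applies. Thus the integral of $f(Tt)/R(T)$ over any cube converges to that of $\prod_j(\pi t_j)^{-1/2}$.

The function $f$ is nonincreasing in each coordinate. So $f(T,\dots,T)$ lies between the averages of $f(Tt)$ over $[1,1+\varepsilon]^m$ and over $[1-\varepsilon,1]^m$. Letting $T\to\infty$ and then $\varepsilon\downarrow0$ gives $f(T,\dots,T)/R(T)\to\pi^{-m/2}$, as claimed.
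\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
A set $K$ meets $x+L$ if and only if $x\in K+(-L)$, and the second hull has the same law as its reflection. The first assertion therefore follows from Theorem~\ref{thm:iso} and the computation in Subsection~\ref{subsec:special}.

For $d\ge2$, formula \eqref{eq:sharp} is Theorem~\ref{thm:stable-asymp} with $m=\alpha=2$ and with $T/2$ in place of $T$. For $d=1$, the reflection principle shows that the probability in \eqref{eq:sharp} equals $\Pp(|X^{(1)}_T|+|X^{(2)}_T|<1)$, which is asymptotic to $1/(\pi T)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barvinok} A.~Barvinok, \emph{A Course in Convexity}, Graduate Studies in Mathematics 54, American Mathematical Society, 2002.

\bibitem{BZ1} A.~Bolotin and D.~Zaporozhets, \emph{Expected mixed volumes of convex hulls of random walks and L\'evy processes}, arXiv:2610.10228, 2026.

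\bibitem{BZ2} A.~Bolotin and D.~Zaporozhets, \emph{Absorption probabilities of random walks without symmetry or general position}, arXiv:2610.33216, 2026.

\bibitem{GCM} J.~I.~Gonz\'alez C\'azares and A.~Mijatovi\'c, \emph{Convex minorants and the fluctuation theory of L\'evy processes}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{19} (2022).

\bibitem{K} Z.~Kabluchko, \emph{Brownian convex hulls in arbitrary dimension: absorption and intersection probabilities}, arXiv:2611.00381, 2026.

\bibitem{Kplanar} Z.~Kabluchko, \emph{Coverage probability of the planar Brownian convex hull}, arXiv:2609.21687, 2026.

\bibitem{KOU} Z.~Kabluchko, \emph{Ornstein--Uhlenbeck spirals: absorption probabilities and conic intrinsic volumes}, arXiv:2610.37911, 2026.

\bibitem{Kingman} J.~F.~C.~Kingman, \emph{Poisson Processes}, Oxford University Press, 1993.

\bibitem{MW} I.~Molchanov and F.~Wespi, \emph{Convex hulls of L\'evy processes}, Electron. Commun. Probab. \textbf{21} (2016).

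\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem{Okada} T.~Okada, \emph{On models of projectively flat Finsler spaces of constant negative curvature}, Tensor (N.S.) \textbf{40} (1983).

\bibitem{PUB} J.~Pitman and G.~Uribe Bravo, \emph{The convex minorant of a L\'evy process}, Ann. Probab. \textbf{40} (2012), 1636--1674.

\bibitem{Sato} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Spitzer} F.~Spitzer, \emph{A combinatorial lemma and its application to probability theory}, Trans. Amer. Math. Soc. \textbf{82} (1956), 323--339.

\bibitem{Vitale} R.~A.~Vitale, \emph{Expected absolute random determinants and zonoids}, Ann. Appl. Probab. \textbf{1} (1991), 293--300.

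\end{thebibliography}

\end{document}
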